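\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{a4wide,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proofof}[1]{\smallskip\noindent\textbf{Proof of #1.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The Incompressible Limit of 1D Euler Equations:\\ Large, Rough and Ill Prepared Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
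\noindent We prove that a liquid slab surrounded by a polytropic gas becomes a rigid body as its sound speed diverges, for arbitrary bounded data. The key step is that bounded entropy solutions have strong traces along impermeable boundaries, even in the presence of vacuum.
\end{abstract}

\section{Introduction}

For smooth solutions the incompressible limit of the Euler equations is classical, see~\cite{KM,MS} and the survey~\cite{Sch}. Solutions with shocks in one space dimension were considered by Colombo, Guerra and Schleper~\cite{CGS}. They study a slab of liquid, with an affine pressure law, between two half lines of gas, and show by wave front tracking that it turns into a rigid body. Colombo and Guerra then treated nonlinear liquids~\cite{CG1} and proved that the limit is unique~\cite{CG2}.

These results share two restrictions. The data have \emph{small total variation}. They are also \emph{well prepared}: the initial speed of the liquid is constant, up to an error of the order of the Mach number. Here we remove both, for a polytropic gas and the liquid of~\cite{CGS}. The data are only required to be bounded.

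Large data may produce vacuum, so we describe the gas in Eulerian coordinates. The liquid has mass $m$, fills the segment $[a(t),b(t)]$ and is described in the mass coordinate $z$. The model is
\begin{equation}\label{eq:model}
\left\{
\begin{array}{ll}
\partial_t\rho+\partial_x(\rho v)=0,\quad \partial_t(\rho v)+\partial_x\big(\rho v^2+p_g(\rho)\big)=0 & x\notin[a(t),b(t)],\\[3pt]
\partial_t\tau_l-\partial_z v_l=0,\quad \partial_t v_l+\partial_z p_l=0 & z\in\,]0,m[\,,\\[3pt]
\dot a=v_l(t,0),\quad \rho\,(v-\dot a)=0,\quad p_g(\rho)=p_l(t,0) & x=a(t)-,\\[3pt]
\dot b=v_l(t,m),\quad \rho\,(v-\dot b)=0,\quad p_g(\rho)=p_l(t,m) & x=b(t)+,
\end{array}\right.
\end{equation}
where $\tau_l$ is the specific volume of the liquid and $b-a=\int_0^m\tau_l\dd z$. The pressure laws are
\begin{equation}\label{eq:laws}
p_g(\rho)=\frac{\theta^2}{\gamma}\,\rho^\gamma,\quad \gamma>1,\quad\theta=\frac{\gamma-1}{2},
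\qquad\qquad p_l=\bar p-\eta^2(\tau_l-\bar\tau).
\end{equation}
The constant in $p_g$ only fixes the unit of mass. The parameter $\eta$ is the Lagrangian sound speed of the liquid, and $p_l$ may have either sign. As $\eta\to+\infty$, the expected limit is
\begin{equation}\label{eq:limit}
\left\{
\begin{array}{ll}
\partial_t\rho+\partial_x(\rho v)=0,\quad \partial_t(\rho v)+\partial_x\big(\rho v^2+p_g(\rho)\big)=0 & x\notin[a(t),b(t)],\\[3pt]
m\,\dot V=p_g\big(\rho(t,a(t)-)\big)-p_g\big(\rho(t,b(t)+)\big),\quad \dot a=\dot b=V,\\[3pt]
\rho\,(v-V)=0 & x=a(t)-,\ b(t)+,
\end{array}\right.
\end{equation}
with $b-a=m\bar\tau$. Our result reads informally as follows. Precise statements are in Section~\ref{sec:main}.

\begin{theorem}\label{thm:intro}
Let $\gamma>1$. Assume only that the initial values of $\rho$, $v$, $v_l$ and $p_l/\eta$ are bounded.
\begin{enumerate}
\item For all large $\eta$, problem~\eqref{eq:model} has a global entropy solution, with bounds independent of $\eta$ and of time.
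\item As $\eta\to+\infty$, along subsequences, the gas converges in $L^1_{\rm loc}$ and the limit solves~\eqref{eq:limit}. The interface conditions hold for a.e.\ time, in the sense of strong traces. In the liquid:
\begin{enumerate}[(i)]
\item the density converges uniformly to $1/\bar\tau$;
\item the speed converges weakly* to $V(t)$, and it converges strongly if and only if the initial acoustic energy tends to zero;
\item the pressure converges in distributions to the linear interpolation of the two gas pressures at the interfaces.
\end{enumerate}
\item As long as~\eqref{eq:limit} has a Lipschitz solution away from vacuum, the whole family converges to it.
\end{enumerate}
\end{theorem}

For ill prepared data the interfaces vibrate with speed of order one and frequency of order $\eta$, so that no uniform $BV$ bound can be expected. We use instead an invariant region for the coupled problem which does not depend on $\eta$, together with compensated compactness~\cite{DiP,DCL,LPT,LPS}. Large solutions to the free piston problem were constructed by compensated compactness by Takeno~\cite{Tak}.

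These tools give the interface conditions only in a weak form. That form does not exclude that oscillations of the gas accumulate at an interface and exchange energy with it. The main difficulty is to rule this out, and we do so by proving that \emph{every} bounded entropy solution has a strong trace on an impermeable boundary (Theorem~\ref{thm:trace}).

Strong traces are known for $\gamma=3$, see Golding~\cite{Gol}. Talamini~\cite{Tal} recently obtained them, along any Lipschitz curve, for strictly hyperbolic and genuinely nonlinear $2\times2$ systems. Strict hyperbolicity fails at vacuum, which we are not able to exclude. We follow the blow-up method of Vasseur~\cite{Vas} and, as in~\cite{Tal}, reduce the question to a Liouville theorem in a half plane. To prove it with vacuum, we compare the entropy kernel of~\cite{LPT} with one of its fractional derivatives, which has complementary support. Fractional derivatives of this kernel are a tool of~\cite{LPS,CL}.

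The theorem does not contain all of~\cite{CGS,CG1,CG2}, which, for small data, also cover general gas pressure laws and nonlinear liquids. Nor do we prove that the limit is unique beyond point~3: this would require a uniqueness theory for large bounded entropy solutions.

Section~\ref{sec:main} contains the definitions and the statements. All proofs are in Section~\ref{sec:TD}.

\section{The Incompressible Limit for Bounded Data}\label{sec:main}

A state of the gas is $u=(\rho,\rho v)$, with the convention $v=0$ at vacuum. We set
\[
h=\rho^\theta,\qquad r=v-h,\qquad s=v+h,\qquad \K_R=\{u: |v|+h\le R\},\qquad \lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12 .
\]
Then $\rho=h^{2\lambda+1}$ and $p_g=\theta^2h^{2\lambda+3}/\gamma$. Introduce the kernels, vanishing for $\xi\notin\,]r,s[$,
\[
\chi(\xi;u)=N\big(h^2-(\xi-v)^2\big)_+^{\lambda},\qquad
G(\xi;u)=\frac{\theta N}{2(\lambda+1)}\big(h^2-(\xi-v)^2\big)_+^{\lambda+1},
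\]
where $N$ is such that $\int\chi\dd\xi=\rho$. Each continuous $\psi$ generates the weak entropy pair~\cite{LPT}
\begin{equation}\label{eq:pair}
H_\psi=\int\psi\,\chi\dd\xi,\qquad
Q_\psi=\int\psi\,\big(\theta\xi+(1-\theta)v\big)\chi\dd\xi=vH_\psi-\int\psi\,\partial_\xi G\dd\xi .
\end{equation}
The choices $\psi=1,\ \xi,\ \xi^2/2$ give mass, momentum and energy.

\begin{definition}\label{def:gas}
Let $b$ be Lipschitz on $\R^+$ and $\Omega=\{t>0,\ x>b(t)\}$. A measurable map $u\colon\Omega\to\K_R$ is a \emph{weak entropy solution} if $\partial_tH_\psi(u)+\partial_xQ_\psi(u)\le0$ in $\Omega$ for every convex $\psi\in C^2$. It has \emph{datum} $u^o$ if, for the same $\psi$,
\[
\iint_\Omega(H_\psi\partial_t\varphi+Q_\psi\partial_x\varphi)\dd x\dd t+\int_{b(0)}^{+\infty}H_\psi(u^o)\,\varphi(0,x)\dd x\ge0
\]
for all nonnegative $\varphi\in C^1_c(\R^2)$ vanishing near the curve $x=b(t)$. It has the \emph{strong trace} $u(t,b(t)+)$ if for all $T>0$
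\[
\lim_{\delta\to0}\frac1\delta\int_0^T\!\!\int_0^\delta\big|u(t,b(t)+y)-u(t,b(t)+)\big|\dd y\dd t=0 .
\]
The definitions to the left of a curve are symmetric.
\end{definition}

\begin{theorem}\label{thm:trace}
Let $\gamma>1$ and let $u$ be a weak entropy solution in $\Omega$. Assume that no mass crosses the boundary:
\begin{equation}\label{eq:nomass}
\iint_\Omega(\rho\,\partial_t\varphi+\rho v\,\partial_x\varphi)\dd x\dd t=0\qquad\mbox{for all }\varphi\in C^1_c(\,]0,+\infty[\,\times\R).
\end{equation}
Then $u$ has a strong trace, which satisfies $\rho\,(v-\dot b)=0$ for a.e.~$t$.
\end{theorem}

In the liquid, the quantities $w_\pm=v_l\pm p_l/\eta$ solve $\partial_tw_\pm\pm\eta\,\partial_zw_\pm=0$. Hence a bounded weak solution is continuous in time with values in $L^2$, and it has traces at $z=0$ and $z=m$.

\begin{definition}\label{def:sol}
A \emph{solution to~\eqref{eq:model}} consists of Lipschitz curves $a,b$, a weak entropy solution $u$ with strong traces in $\{x<a(t)\}$ and in $\{x>b(t)\}$, and a bounded weak solution $(\tau_l,v_l)$ of the liquid equations, such that the interface conditions hold for a.e.~$t$.

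A \emph{solution to~\eqref{eq:limit}} consists of $a,b,u$ as above and of $V\in W^{1,\infty}(\R^+)$, such that the last two lines of~\eqref{eq:limit} hold for a.e.~$t$.
\end{definition}

In both cases we write $P_a(t)$ and $P_b(t)$ for the traces of $p_g(\rho)$ at the two interfaces. We fix $a(0)=a_o$. The gas datum is the restriction of a map $u^o$ defined on $\R$, and $u$ is extended by zero to $[a(t),b(t)]$.

\begin{theorem}\label{thm:exist}
For every $R>0$ there is $\eta_*$ with the following property. If $\eta>\eta_*$ and the measurable data satisfy
\begin{equation}\label{eq:data}
u^o\in\K_R,\qquad |v_l^o|+|p_l^o|/\eta\le R,
\end{equation}
then~\eqref{eq:model} has a solution with these data, defined for all $t\ge0$, such that $\tau_l>0$ and
\begin{equation}\label{eq:bounds}
u\in\K_{3R},\qquad |v_l|+|p_l|/\eta\le R .
\end{equation}
\end{theorem}

The mean speed and the \emph{acoustic energy} of the liquid are
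\[
V^\eta(t)=\frac1m\int_0^mv_l^\eta\dd z,\qquad
\A^\eta(t)=\frac12\int_0^m\Big(|v_l^\eta-V^\eta|^2+\frac{|p_l^\eta|^2}{\eta^2}\Big)\dd z .
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
Fix $R$ and $u^o$. For $\eta>\eta_*$, take liquid data, possibly depending on $\eta$, that satisfy~\eqref{eq:data} and $V^\eta(0)\to V_o$. Consider any corresponding solutions to~\eqref{eq:model} satisfying~\eqref{eq:bounds}. Then every sequence $\eta\to+\infty$ has a subsequence along which:
\begin{enumerate}
\item $u^\eta\to u$ in $L^1_{\rm loc}(\R^+\times\R)$ and $(a^\eta,b^\eta,V^\eta)\to(a,b,V)$ locally uniformly. The limit solves~\eqref{eq:limit}, with data $u^o$ and $V_o$, in the sense of Definition~\ref{def:sol}.
\item $\|\tau_l^\eta-\bar\tau\|_{L^\infty}=O(1/\eta)$, $v_l^\eta\to V$ weakly* in $L^\infty$, and in distributions
\[
p_l^\eta\to\Big(1-\frac zm\Big)P_a(t)+\frac zm\,P_b(t).
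\]
\item $\A^\eta$ converges locally uniformly to a Lipschitz, non increasing function $\A$, and for all $T>0$
\[
\int_0^T\!\!\int_0^m|v_l^\eta-V|^2\dd z\dd t\to\int_0^T\A(t)\dd t .
\]
\item If $\A^\eta(0)\to0$, then $v_l^\eta\to V$ in $C^0([0,T];L^2)$ for all $T$, and the traces converge strongly:
$(\dot a^\eta,\dot b^\eta,P_a^\eta,P_b^\eta)\to(V,V,P_a,P_b)$ in $L^1_{\rm loc}(\R^+)$.
\end{enumerate}
Finally, suppose that~\eqref{eq:limit} has a solution on $[0,T]$, with the same data, whose gas component is Lipschitz and has density bounded away from zero. Then every limit coincides with it on $[0,T]$, so that the whole family converges there.
\end{theorem}

By point~3, the condition $\A^\eta(0)\to0$ is also necessary for the strong convergence of $v_l^\eta$. The data in~\cite{CGS} have $\A^\eta(0)=O(\eta^{-2})$. When the pressures $p_l^\eta$ stay bounded, as in~\cite{CGS}, their convergence is weak* in $L^\infty$. Under~\eqref{eq:data} alone they can be of size $\eta$.

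\section{Technical Details}\label{sec:TD}

Below, $K$ and $\kappa$ denote positive constants that may change from line to line. We first recall four facts.

\paragraph{Convexity.} If $\psi$ is convex, then $H_\psi$ is a convex function of $u$ and is dissipated across Lax shocks~\cite{LPT,Daf}. For any $\psi\in C^2$, the entropy $H_\psi$ is Lipschitz on $\K_R$ and the functions $K\xi^2/2\pm\psi$ are convex on $[-R,R]$. Hence the production of $H_\psi$ is dominated by the dissipation of energy.

\paragraph{Compactness.} Let $u_n$ map an open subset of $\R^2$ into $\K_R$. If for every $\psi\in C^2$ the distributions $\partial_tH_\psi(u_n)+\partial_xQ_\psi(u_n)$ lie in a compact subset of $H^{-1}_{\rm loc}$, then a subsequence of $u_n$ converges a.e. See~\cite{LPT} for $\gamma\ge3$ and~\cite{LPS} for $\gamma<3$, or~\cite{CL}. By Murat's lemma, the hypothesis holds if these distributions are sums of locally bounded measures and of terms compact in $W^{-1,q}_{\rm loc}$ for some $q>1$. In particular it holds for weak entropy solutions with values in $\K_R$.

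\paragraph{Normal Traces.} Let $u$ be a weak entropy solution in $\Omega$ and $\psi\in C^2$. The measure $\mu_\psi=-\partial_tH_\psi-\partial_xQ_\psi$ is locally finite up to the boundary. For Lipschitz $\varphi$ with compact support in $t>0$,
\begin{equation}\label{eq:green}
\iint_\Omega(H_\psi\partial_t\varphi+Q_\psi\partial_x\varphi)\dd x\dd t+\int c_\psi(t)\,\varphi(t,b(t))\dd t=\int_\Omega\varphi\dd\mu_\psi ,
\end{equation}
where $c_\psi$ is the weak* limit of $\frac1\delta\int_0^\delta(Q_\psi-\dot bH_\psi)(t,b(t)+y)\dd y$ as $\delta\to0$. This follows by cutting $\varphi$ off near the curve, see~\cite{CF}. If $u$ has a strong trace with $\rho\,(v-\dot b)=0$, then~\eqref{eq:pair} gives
\begin{equation}\label{eq:fluxes}
c_\xi=P_b,\qquad c_{\xi^2/2}=P_b\,\dot b,\qquad c_{\xi^3/3}=P_b\Big(\dot b^2+\frac{h^2}{2\lambda+5}\Big).
\end{equation}

\paragraph{Two Fourier Multipliers.} Let $\cL$ and $\cS$ act on the variable $\xi$, with symbols $|k|^{2\lambda+2}$ and $i\,\mathrm{sgn}(k)|k|^{2\lambda+1}$. Thus $\cS\partial_\xi=-\cL$. For every $\sigma>0$, the distribution $(-\partial_y^2)^\sigma(1-y^2)_+^\sigma$ is a positive constant on $]-1,1[$. This is due to Getoor~\cite{Get} for $\sigma<1$; see~\cite{AJS} for the general case. By scaling, there is a constant $\omega>0$, independent of $u$, such that
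\begin{equation}\label{eq:torsion}
\cL G=\omega\qquad\mbox{and}\qquad\cS\chi=0\qquad\mbox{on }\,]r,s[\,.
\end{equation}
For the second identity, differentiate the first in $h$. Since $\partial_hG=\theta h\chi$, we get $\cL\chi=0$ on $]r,s[$. So $\cS\chi$ is constant there, and it is odd about $\xi=v$.

\medskip

The core of the paper is the following Liouville theorem.

\begin{proposition}\label{prop:liouville}
Let $\psi\mapsto c_\psi\in\R$ be linear on $C^0(\R)$ and vanish on constants. Let $u\colon\R\times\R^+\to\K_R$ satisfy
\begin{equation}\label{eq:half}
\iint(H_\psi\partial_t\varphi+Q_\psi\partial_x\varphi)\dd x\dd t+c_\psi\int\varphi(t,0)\dd t=0
\end{equation}
for all continuous $\psi$ and all compactly supported Lipschitz $\varphi$. Then $u$ is the constant state with $\rho v=0$ and $p_g(\rho)=c_\xi$.
\end{proposition}

\begin{proofof}{Proposition~\ref{prop:liouville}}
Call $\X$ the set of all maps satisfying the hypotheses, with the given $R$ and the given fluxes $c_\psi$.

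If all $c_\psi$ vanish, the bounded function $t\mapsto\int\rho\,(X-x)_+^2\dd x$ has second derivative $2\int_0^X(\rho v^2+p_g)\dd x\ge0$. It is therefore constant for every $X>0$, and $\rho=0$. From now on, some $c_\psi$ is not zero.

\paragraph{Potentials.} By~\eqref{eq:half}, the function $M_\psi(t,x)=\int_0^xH_\psi(u(t,y))\dd y$ is locally Lipschitz, and
\[
\partial_xM_\psi=H_\psi,\qquad\partial_tM_\psi=c_\psi-Q_\psi .
\]
If $\psi\ge0$, then $|Q_\psi|\le\Lambda H_\psi$ with $\Lambda=(1+\theta)R$. Hence $\Phi_\psi=M_\psi-c_\psi t$ does not decrease in the directions $(\pm1,\Lambda)$. Following these directions from the boundary, we get
\begin{equation}\label{eq:low0}
M_\psi(t,x)\ge|c_\psi|\,x/\Lambda\qquad\mbox{for }\psi\ge0 .
\end{equation}
In particular, the mass coordinate $z=\int_0^x\rho\dd y$ satisfies $z\ge\kappa x$. Note that $\partial_tz=-\rho v$.

\paragraph{Averaging in Time.} By the compactness theorem, $\X$ is compact in $L^1_{\rm loc}$. Time translations act continuously on $\X$, so by the Krylov--Bogolyubov theorem they preserve some Borel probability measure $\mathbb P$. Set
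\[
\E[f]=\int_\X\int_0^1\!\int_0^{+\infty}f\dd x\dd t\dd\mathbb P,\qquad D_\psi=H_\psi\partial_t+Q_\psi\partial_x .
\]
Let $Y$ be a locally Lipschitz function of finitely many potentials $M_\pi$, vanishing for $x$ larger than a fixed constant. Use $\zeta(t)Y$ in~\eqref{eq:half}, with $\int\zeta=1$, and integrate over $\X$. The term containing $\zeta'$ disappears by invariance, so
\begin{equation}\label{eq:mean}
\E[D_\psi Y]=-c_\psi\,Y|_{x=0}.
\end{equation}
Define a probability measure $\nu$ on $\K_R$ by $\int f\dd\nu=\E[f(u)\,\rho\,\one_{z<1}]$. The choice $Y=(1-z)_+$ gives $c_\psi=\int(Q_\psi-vH_\psi)\dd\nu$. By~\eqref{eq:pair},
\begin{equation}\label{eq:c}
c_\psi=\int\psi\,c\dd\xi,\qquad\mbox{where}\quad c=-\bar G',\quad\bar G(\xi)=\int G(\xi;u)\dd\nu(u).
\end{equation}
Moreover $\E[\partial_t(1-z)_+]=0$, that is, $\int v\dd\nu=0$.

If $\gamma=3$, then~\eqref{eq:half} says that $\partial_t\chi+\xi\partial_x\chi=0$, with $\xi\chi=c(\xi)$ at $x=0$. Thus $\chi=c(\xi)/\xi$, the state $u$ is constant, and we are done. So let $\lambda\ne0$. We shall prove that
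\begin{equation}\label{eq:goal}
d:=\cL\bar G-\omega\quad\mbox{vanishes in the open set }\{\bar G>0\}.
\end{equation}
Fix compact intervals $I,I_1,I_2\subset\{\bar G>0\}$, each contained in the interior of the next. The constants below may depend on them. They do not depend on $u\in\X$, nor on the parameters $\xi\in I$ and $\epsilon$ introduced later. Let
\[
B=\{(t,x): I_2\subset\,]r(t,x),s(t,x)[\,\}.
\]
At points of $B$ we have $\chi\ge\kappa$ on $I_1$. Call $\psi$ a \emph{bump} if it is continuous, nonnegative, supported in $I_1$ and has unit integral.

\paragraph{Lower Bounds.} We claim that, for some $X_o$ and for every bump $\psi$,
\begin{equation}\label{eq:low}
\E[\one_B\one_{x<X_o}]>0,\qquad M_\psi\ge\kappa x .
\end{equation}
The function $\bar G$ has compact support and is positive on $I_2$. By~\eqref{eq:c}, there are smooth $\psi_-,\psi_+\ge0$, supported to the left and to the right of $I_2$ respectively, with $c_{\psi_-}<0<c_{\psi_+}$. Abbreviate the indices $\psi_\pm$ to $\pm$. For $\ell>0$ let
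\[
\varphi=(\ell-\Phi_-)_+\,(\ell-\Phi_+)_+ .
\]
On the support of $\varphi$ we have $-c_\pm t\le\ell$, hence $|t|\le K\ell$, and then $x\le K\ell$ by~\eqref{eq:low0}. Now $D_+\Phi_+=0$, while $D_+\Phi_-=H_-Q_+-H_+Q_-$ is bounded and vanishes outside $B$. Also, $\int\varphi(t,0)\dd t=\kappa\ell^3$ and $(\ell-\Phi_+)_+\le K\ell$ on the support of $\varphi$. So~\eqref{eq:half}, with $\psi=\psi_+$, shows that
\[
\big|B\cap\big([-K\ell,K\ell]\times[0,K\ell]\big)\big|\ge\kappa\ell^2 .
\]
This gives the first claim. It also gives a time $t'$, with $|t'|\le K\ell$, such that $M_\psi(t',K\ell)\ge\kappa\ell$. Let $x_\ell=(1+\Lambda)K\ell$. The monotonicity of $\Phi_\psi$ yields $M_\psi(0,x_\ell)\ge\kappa\ell-|c_\psi|K\ell$, and~\eqref{eq:low0} yields $M_\psi(0,x_\ell)\ge|c_\psi|K\ell$. Adding the two proves the second claim at $t=0$, hence at all times.

\paragraph{A Comparison Identity.} Let $\psi$ be a bump, $\pi$ a continuous function and $\alpha\in\R$. Set $\tilde H=H_\pi$, $\tilde Q=Q_\pi-\alpha$, $\tilde c=c_\pi-\alpha$ and
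\begin{equation}\label{eq:JZ}
J=H_\psi\tilde Q-\tilde HQ_\psi,\qquad Z=c_\psi M_\pi-\tilde c\,M_\psi .
\end{equation}
Then $D_\psi M_\psi=c_\psi H_\psi$, $D_\psi M_\pi=\tilde cH_\psi-J$ and $D_\psi Z=-c_\psi J$. For $A>0$ and $f\in C^2$ with $f(0)=0$, we have
\begin{equation}\label{eq:palm}
\E\big[f(Z)\,H_\psi\,\one_{M_\psi<A}\big]=-\E\big[f'(Z)\,J\,(A-M_\psi)_+\big].
\end{equation}
If $c_\psi\ne0$, this is~\eqref{eq:mean} with $Y=f(Z)(A-M_\psi)_+$, which is admissible by~\eqref{eq:low}. If $c_\psi=0$, take $Y=M_\pi f'(Z)(A-M_\psi)_+$. Then the right hand side of~\eqref{eq:palm} equals
\[
-\tilde c\int_0^Af'(-\tilde cM)(A-M)\dd M=\int_0^Af(-\tilde cM)\dd M,
\]
which is the left hand side. Letting $f$ approximate the absolute value, we obtain
\begin{equation}\label{eq:palm1}
\E\big[|Z|\,H_\psi\,\one_{M_\psi<A}\big]\le A\,\E\big[|J|\,\one_{x<A/\kappa}\big].
\end{equation}

\paragraph{Entropies with Almost Disjoint Supports.} Let $j_\epsilon\ge0$ be a standard even mollifier supported in $[-\epsilon,\epsilon]$, and write $f_\epsilon=j_\epsilon*f$ for convolution in $\xi$. For $\xi\in I$ and small $\epsilon$, choose
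\[
\psi=j_\epsilon(\cdot-\xi-n\epsilon),\quad n\in\{-2,0,2\},\qquad\pi=-\cS j_\epsilon(\cdot-\xi),\qquad\alpha=\omega .
\]
Then
\[
\tilde H=(\cS\chi)_\epsilon(\xi),\qquad\tilde Q=v\tilde H+(\cL G)_\epsilon(\xi)-\omega,\qquad\tilde c=d_\epsilon(\xi).
\]
If $[\xi-3\epsilon,\xi+3\epsilon]\subset\,]r,s[$, then $\tilde H=\tilde Q=0$ by~\eqref{eq:torsion}. If this interval misses $[r,s]$, then $H_\psi=Q_\psi=0$. Hence $J=0$ unless $\xi$ is within $3\epsilon$ of $r$ or of $s$.

In the remaining case, subtract $\theta\xi+(1-\theta)v$ times each entropy from its flux. This does not change $J$. Since $|\pi(\zeta)|\le K(\epsilon+|\zeta-\xi|)^{-2\lambda-2}$, we find
\[
|J|\le KH_\psi\Big(1+\int(\epsilon+|\zeta-\xi|)^{-2\lambda-1}\chi(\zeta)\dd\zeta\Big).
\]
If $\lambda>0$, then $\chi(\zeta)\le K(\epsilon+|\zeta-\xi|)^\lambda$. So $H_\psi\le K\epsilon^\lambda$ and the integral is at most $K\epsilon^{-\lambda}$. If $\lambda<0$, then $\chi(\zeta)\le Kh^\lambda(|\zeta-r|^\lambda+|\zeta-s|^\lambda)$ on $]r,s[$. By rearrangement, the integral is at most $Kh^\lambda\int_0^{2h}y^{-\lambda-1}\dd y\le K$. Considering separately $h\le\epsilon$ and $h>\epsilon$, we also get $H_\psi\le K\epsilon^{2\lambda}$.

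In all cases $\int_I|J|\dd\xi\le K\epsilon^{\min\{1,2\lambda+1\}}$, and~\eqref{eq:palm1} gives
\begin{equation}\label{eq:small}
\int_I\E\big[|Z|\,H_\psi\,\one_{M_\psi<A}\big]\dd\xi\le K_A\,\epsilon^{\min\{1,2\lambda+1\}} .
\end{equation}
For $n=0$, the function $Z$ is
\begin{equation}\label{eq:Z}
Z^\epsilon(\xi;t,x)=\int_0^x\big[c_\epsilon\,(\cS\chi)_\epsilon-d_\epsilon\,\chi_\epsilon\big](\xi)\dd y,
\end{equation}
where $\chi$ is evaluated at $u(t,y)$.

\paragraph{Proof of~\eqref{eq:goal} for $\gamma>3$.} Here $-1/2<\lambda<0$, and $\cS f(\xi)$ is a constant multiple of
\[
\int\big(f(\xi+y)-f(\xi)\big)\,\mathrm{sgn}(y)\,|y|^{-2\lambda-2}\dd y .
\]
The functions $(1-\xi^2)_+^\lambda$ and $\xi(1-\xi^2)_+^\lambda$ have $L^1$ modulus of continuity at most $K\min\{1,|y|^{\lambda+1}\}$, so $\cS$ maps them into $L^1$. By scaling, $\cS\chi$ and $\cL G$ are bounded in $L^1(\R)$, uniformly on $\K_R$.

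Thus $c$ and $d$ are locally integrable. For a.e.~$\xi$, the potential $M_\psi$ has a finite limit and $Z^\epsilon$ converges to $Z^0=\int_0^x(c\,\cS\chi-d\,\chi)\dd y$. By~\eqref{eq:small} and Fatou's lemma, with $A$ arbitrary, $Z^0$ vanishes a.e.\ on $B$. An absolutely continuous function has zero derivative a.e.\ on its zero set. On $B$ we have $\partial_xZ^0=-d\,\chi$ with $\chi>0$. By~\eqref{eq:low}, $d=0$ a.e.\ in $I$.

\paragraph{Proof of~\eqref{eq:goal} for $\gamma<3$.} Now $\lambda>0$. The kernels $\chi(\cdot;u)$ are bounded and equicontinuous, and $c$ is continuous. For bumps we have $H_\psi\le K$, $|c_\psi|\le K$ and $M_\psi\le Kx$. Hence in~\eqref{eq:small} we may replace $\one_{M_\psi<A}$ by $\one_{x<X}$, for any fixed $X$.

\smallskip\noindent\textbf{Claim: $d$ is a finite measure in the interior of $I$.}
Let $\psi_1,\psi_2$ be the bumps with $n=-2$ and $n=2$, and abbreviate the indices to $1,2$. Let $Z_1,Z_2$ be the corresponding functions in~\eqref{eq:small}. Let $J_{12},Z_{12}$ be given by~\eqref{eq:JZ} with $\psi=\psi_1$, $\pi=\psi_2$ and $\alpha=0$. Then
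\[
d_\epsilon(\xi)\,Z_{12}=c_2Z_1-c_1Z_2,\qquad
J_{12}=\theta\iint(\zeta_2-\zeta_1)\,(\psi_1\chi)(\zeta_1)\,(\psi_2\chi)(\zeta_2)\dd\zeta_1\dd\zeta_2 .
\]
In particular, $2\theta\epsilon H_1H_2\le J_{12}\le6\theta\epsilon H_1H_2$. Fix $A$ so that $M_1\le A/2$ for $x<X_o$. By~\eqref{eq:low}, $\E[J_{12}(A-M_1)_+]\ge\kappa\epsilon$. Use~\eqref{eq:palm} with $f(Z)=Z$, then the Cauchy--Schwarz inequality and $\E[H_1\one_{M_1<A}]=A$, and then~\eqref{eq:palm} with $f(Z)=Z^2$. For a fixed $X$, we get
\[
\kappa\epsilon^2\le\big(\E[Z_{12}H_1\one_{M_1<A}]\big)^2\le A\,\E[Z_{12}^2H_1\one_{M_1<A}]\le K\epsilon\,\E\big[|Z_{12}|H_1H_2\one_{x<X}\big].
\]
Therefore
\[
\epsilon\,|d_\epsilon(\xi)|\le K\,\E\big[(|Z_1|H_1+|Z_2|H_2)\one_{x<X}\big].
\]
Integrating over $I$ and using~\eqref{eq:small} gives $\int_I|d_\epsilon|\dd\xi\le K$, which proves the claim.

\smallskip
Set $\|f\|_*=\int(1+|k|)^\lambda|\hat f(k)|\dd k$. Let $g$ be smooth and supported in the interior of $I$. We show that $\|gc\|_*<+\infty$. Choose a cutoff $g_1$, supported in the interior of $I$ and equal to $1$ near the support of $g$. Let $\mathcal P$ be a multiplier whose symbol is smooth, vanishes near $0$, and inverts that of $\cS$ for $|k|\ge1$. Then $c-\mathcal P\cS c$ is smooth. The term $\mathcal P((1-g_1)\cS c)$ is smooth near the support of $g$, since the kernel of $\mathcal P$ is smooth and rapidly decreasing away from the origin. Finally, $g_1\cS c=g_1(d+\omega)$ is a finite measure, so the Fourier transform of $\mathcal P(g_1\cS c)$ is $O((1+|k|)^{-2\lambda-1})$. As $\lambda>0$, the bound follows. Applying it to $g_1$ as well, we see that $(g\,c_\epsilon)_\epsilon\to gc$ in the norm $\|\cdot\|_*$.

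On the other hand, $|\hat\chi(k)|\le K\rho\,(1+h|k|)^{-\lambda-1}$, so that $|\widehat{\cS\chi}(k)|\le K|k|^\lambda$ uniformly on $\K_R$. We may thus pass to the limit in both terms of~\eqref{eq:Z}:
\[
\int g\,Z^\epsilon\dd\xi\to Z^g=\int_0^x\big(\langle\cS\chi,gc\rangle-\langle d,g\chi\rangle\big)\dd y .
\]
By~\eqref{eq:small}, $Z^g$ vanishes a.e.\ on $B$. It is Lipschitz in $x$, so $\partial_xZ^g$ also vanishes a.e.\ on $B$. There, $\langle\cS\chi,gc\rangle=0$ by~\eqref{eq:torsion}. Letting $g$ range over a countable dense family and using~\eqref{eq:low}, we find one state $u$, with $\chi(\cdot;u)>0$ on $I$, such that the measure $\chi\,d$ vanishes in the interior of $I$. This proves~\eqref{eq:goal}.

\paragraph{Conclusion.} Consider the scalar product $(f_1,f_2)=\langle\cL f_1,f_2\rangle$ on $H^{\lambda+1}(\R)$. The kernel $G_u=G(\cdot;u)$ lies in this space and is bounded in it for $u\in\K_R$. By dilation and mollification, it is a limit of functions in $C_c^\infty(\,]r,s[\,)$. If $u$ is in the support of $\nu$, then $]r,s[\,\subset\{\bar G>0\}$. So~\eqref{eq:goal} and~\eqref{eq:torsion} give
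\[
(\bar G,G_u)=\omega\int G_u\dd\xi=(G_u,G_u).
\]
Integrating in $\nu$, we obtain $\int(G_u-\bar G,G_u-\bar G)\dd\nu=0$. Since $\bar G\neq0$, the measure $\nu$ is a Dirac mass at a state $\bar u$ with $\bar h>0$. Moreover $\bar v=\int v\dd\nu=0$, so that $c_\psi=Q_\psi(\bar u)$ for all $\psi$.

It remains to show that \emph{every} $u\in\X$ equals $\bar u$. Take $\psi=\xi^3/3-\bar h^2\xi/(2\lambda+3)$. Then
\[
H_\psi=\rho v\Big(\frac{v^2}3+\frac{h^2-\bar h^2}{2\lambda+3}\Big),\qquad
W:=Q_\psi-vH_\psi-c_\psi=p_g\,v^2+\frac{\theta^2}{\gamma}\int_{\bar h}^hy^{2\lambda+2}(y^2-\bar h^2)\dd y .
\]
On $\K_R$ we have $W\ge\kappa\,(v^2+(h-\bar h)^2)$, and hence $|H_\psi|\le K_o\,\rho W$ for some $K_o$. The function $\varphi=(\ell-|t|-2K_oz)_+$ has compact support, and~\eqref{eq:half} gives
\[
0=\iint\big(H_\psi\partial_t\varphi+(Q_\psi-c_\psi)\partial_x\varphi\big)
=-\iint_{\varphi>0}\big(\mathrm{sgn}(t)H_\psi+2K_o\rho W\big)\le-K_o\iint_{\varphi>0}\rho W .
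\]
As $\ell$ is arbitrary, $u$ takes only the values $\bar u$ and $0$. Then $\rho v=0$, and~\eqref{eq:half} with $\psi=\xi$ gives $p_g(\rho)=c_\xi$ a.e.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:trace}}
In~\eqref{eq:green}, $c_\psi(t)$ is linear in $\psi$ and bounded by $K\sup_{[-R,R]}|\psi|$. It vanishes on constants by~\eqref{eq:nomass}. Almost every $t_o>0$ has the following properties:
\begin{enumerate}
\item $b$ is differentiable at $t_o$;
\item $t_o$ is a Lebesgue point of $c_\psi$ for all polynomials $\psi$ with rational coefficients;
\item the ball of radius $\delta$ about $(t_o,b(t_o))$ has $\mu_{\xi^2/2}$ measure $o(\delta)$.
\end{enumerate}
The last property holds because $\mu_{\xi^2/2}$ is locally finite and gives no mass to the curve.

Fix such a $t_o$ and extend $\psi\mapsto c_\psi(t_o)$ by continuity. A Galilean change of frame only translates the generators $\psi$, so we may assume $\dot b(t_o)=0$. The maps $u^\delta(t,x)=u(t_o+\delta t,b(t_o)+\delta x)$ are weak entropy solutions on domains converging to the half plane $x>0$. They are therefore precompact in $L^1_{\rm loc}$. By~\eqref{eq:green} and the three properties, each limit satisfies~\eqref{eq:half} with the fluxes $c_\psi(t_o)$.

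By Proposition~\ref{prop:liouville} there is only one limit. In the original frame it is the state $u_b(t_o)$ defined by $p_g(\rho)=c_\xi(t_o)$ and $\rho\,(v-\dot b(t_o))=0$. Hence
\[
\frac1{\delta^2}\int_{t_o}^{t_o+\delta}\!\!\int_0^\delta|u(t,b(t)+y)-u_b(t_o)|\dd y\dd t\to0\qquad\mbox{for a.e. }t_o .
\]
Integrate in $t_o$. Dominated convergence and the $L^1$ continuity of the translations of $u_b$ show that $u_b$ is a strong trace.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:exist}}
We describe the right gas, the left one being symmetric. The set
\[
\Sigma=\{u: r\ge-R,\ s\le3R\}\subset\K_{3R}
\]
contains $\K_R$, is convex in $(\rho,\rho v)$, and is invariant for the Riemann problem~\cite{DiP,DCL}. Choose $\eta_*$ so that $p_g\le\eta_*h$ whenever $h\le2R$, and so that $|p_l|\le R\eta$ implies $\tau_l>0$ for all $\eta>\eta_*$.

\paragraph{The Riemann Problem at the Interface.} Let the gas be in a state $u\in\Sigma$, and let the liquid carry the incoming value $w_+\in[-R,R]$. A wall moving with speed $\beta$ sends a single wave of the second family into the gas, possibly leaving vacuum behind. The resulting pressure $P(\beta)\ge0$ on the wall is continuous and non decreasing in $\beta$. So the equation
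\[
\beta+P(\beta)/\eta=w_+
\]
has a unique solution, which we take as the speed of the interface. The value reflected into the liquid is $w_-=\beta-P/\eta$. Clearly $w_-\le\beta\le w_+\le R$.

If $P=0$, then $w_-=w_+$, and the gas is vacuum or is crossed by a rarefaction lying in $\Sigma$. If $P>0$, let $u^*$ be the gas state at the wall. Then $v^*=\beta$ and $r^*\ge r\ge-R$. Indeed $r$ is constant across a rarefaction, while across a shock the Cauchy--Schwarz inequality gives
\[
v^*-v=\sqrt{\big(p_g(\rho^*)-p_g(\rho)\big)(1/\rho-1/\rho^*)}\ge h^*-h .
\]
Hence $h^*=\beta-r^*\le2R$, so that $P\le\eta h^*$. It follows that
\[
w_-\ge\beta-h^*=r^*\ge-R,\qquad s^*=2\beta-r^*\le3R .
\]
In both cases $|w_-|\le R$, $|\beta|\le R$, and the gas stays in $\Sigma$.

\paragraph{The Scheme.} Let the time step $\Delta$ divide $m/\eta$. Split the liquid into cells of width $\eta\Delta$. Split the right gas into cells of width $K\Delta$ starting at the interface, where $K$ exceeds twice the sum of $R$ and of all wave speeds in $\K_{3R}$. Replace the data by their cell averages.

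At each step, solve exactly all the Riemann problems, including those at the two interfaces. The gas mesh is translated with the speed of its interface. At the end of the step, average $u$ over each gas cell. In the liquid, $w_\pm$ move by exactly one cell, so no averaging is needed. By the previous paragraph and the convexity of $\Sigma$, the approximations satisfy~\eqref{eq:bounds} for all times.

\paragraph{Bounds on the Entropy Production.} Let $u^-$ and $u^+$ be the values before and after averaging. For $\psi\in C^2$ and $\varphi\in C^1_c(\R^2)$, Green's formula gives
\begin{equation}\label{eq:scheme}
\iint_{x>b^\Delta}\!(H_\psi\partial_t\varphi+Q_\psi\partial_x\varphi)+\int_{x>b(0)}\!H_\psi(u^\Delta(0+))\,\varphi(0,\cdot)+\int c^\Delta_\psi\,\varphi(t,b^\Delta)\dd t=\int\varphi\dd\mu^\Delta_\psi+e^\Delta_\psi(\varphi).
\end{equation}
Here $c_\psi^\Delta$ is the flux through the interface: it is $0$ for $\psi=1$ and $p_l^\Delta(t,m)$ for $\psi=\xi$. The measure $\mu_\psi^\Delta$ consists of the dissipation along shocks and of the masses $\int_C(H_\psi(u^-)-H_\psi(u^+))\dd x$, placed at the centers of the cells $C$ at the averaging times. The remainder is
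\[
e_\psi^\Delta(\varphi)=\sum_C\int_C\big(H_\psi(u^-)-H_\psi(u^+)\big)(\varphi-\varphi_C)\dd x,
\]
where $\varphi_C$ is the value of $\varphi$ at the center of $C$.

For convex $\psi$ we have $\mu_\psi^\Delta\ge0$, by Jensen's inequality. The energy balance over the cells within a fixed distance of the interface bounds $\mu^\Delta_{\xi^2/2}$ on compact sets, uniformly in $\Delta$. Hence all the $\mu_\psi^\Delta$ are locally bounded.

Let $n=\max\{2,\gamma\}$. On $\K_{3R}$, the relative energy of $u^-$ with respect to $u^+$ is at least $\kappa|u^--u^+|^n$. Thus, on compact sets, $\sum_C\int_C|u^--u^+|^n\dd x\le K$. There are $O(1/\Delta)$ time steps, so H\"older's inequality gives
\[
|e_\psi^\Delta(\varphi)|\le K\,\Delta^{\sigma-1+1/n}\,\|\varphi\|_{C^{0,\sigma}}\qquad\mbox{for }\ 1-1/n<\sigma<1 .
\]
By the Sobolev embedding, $e_\psi^\Delta\to0$ in $W^{-1,q}_{\rm loc}$ for some $q>1$.

\paragraph{The Limit.} Along a sequence $\Delta\to0$, the interfaces converge locally uniformly and the gas converges a.e. The functions $w_\pm^\Delta$ depend only on $z\mp\eta t$, so they converge weakly* together with their traces. The liquid equations and the relations $\dot a=v_l(t,0)$, $\dot b=v_l(t,m)$ are linear and pass to the limit. The bounds~\eqref{eq:bounds} are preserved.

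By~\eqref{eq:scheme}, $u$ is a weak entropy solution with datum $u^o$, it satisfies~\eqref{eq:nomass}, and $c_\xi=p_l(t,m)$. Theorem~\ref{thm:trace} and~\eqref{eq:fluxes} give the strong trace and the remaining interface conditions.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
By~\eqref{eq:bounds} and~\eqref{eq:laws}, we have $\|\tau_l^\eta-\bar\tau\|_{L^\infty}=O(1/\eta)$, and $\dot a^\eta,\dot b^\eta,P_a^\eta,P_b^\eta$ are uniformly bounded. The liquid equations give
\begin{equation}\label{eq:ode}
m\dot V^\eta=P_a^\eta-P_b^\eta,\qquad
\dot\A^\eta=P_a^\eta(\dot a^\eta-V^\eta)-P_b^\eta(\dot b^\eta-V^\eta).
\end{equation}
So, along a subsequence, $a^\eta,b^\eta,V^\eta,\A^\eta$ converge locally uniformly to Lipschitz functions. By the compactness theorem, we may also assume that $u^\eta$ converges a.e.\ to a weak entropy solution $u$ with datum $u^o$.

\paragraph{Points 1 and 2.} The first liquid equation gives
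\[
\int_0^tv_l^\eta(t',z)\dd t'=a^\eta(t)-a_o+\int_0^z\big(\tau_l^\eta(t,z')-\tau_l^\eta(0,z')\big)\dd z'=a^\eta(t)-a_o+O(1/\eta).
\]
Hence $v_l^\eta\to\dot a$ weakly*, $V=\dot a=\dot b$ and $b-a=m\bar\tau$.

Condition~\eqref{eq:nomass} passes to the limit, so $u$ has strong traces by Theorem~\ref{thm:trace}. Let $\psi$ be convex and $\zeta\ge0$ a test function of $t$. Write~\eqref{eq:green} for $u^\eta$ with $\varphi=\zeta(t)\big(1-(x-b(t))_+/\delta\big)_+$, and drop the nonnegative right hand side. Letting $\eta\to+\infty$ and then $\delta\to0$, we get
\begin{equation}\label{eq:lsc}
\liminf_{\eta\to+\infty}\int\zeta\,c_\psi^\eta\dd t\ge\int\zeta\,c_\psi\dd t .
\end{equation}
With $\psi=\pm\xi$, this shows that $P_b^\eta\to P_b$ weakly*. Likewise $P_a^\eta\to P_a$, and~\eqref{eq:ode} gives $m\dot V=P_a-P_b$. Finally,
\[
p_l^\eta=P_a^\eta-\partial_t\int_0^zv_l^\eta\dd z'\to P_a-z\dot V
\]
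in distributions, and the limit is the stated interpolation.

\paragraph{Point 3.} By~\eqref{eq:lsc} with $\psi=\xi^2/2$, by~\eqref{eq:fluxes}, and by the symmetric statement at the left interface,
\[
\liminf\int\zeta P_b^\eta\dot b^\eta\dd t\ge\int\zeta P_bV\dd t,\qquad
\limsup\int\zeta P_a^\eta\dot a^\eta\dd t\le\int\zeta P_aV\dd t .
\]
Since $V^\eta\to V$ locally uniformly, \eqref{eq:ode} gives $\dot\A\le0$.

The function $Y=\eta^{-2}\int_0^zp_l^\eta\dd z'$ is Lipschitz. It satisfies $Y=O(1/\eta)$, $Y(t,0)=0$ and $\partial_tY=\dot a^\eta-v_l^\eta$. Testing the second liquid equation with $Y$, we obtain
\[
\int_0^T\!\!\int_0^m\Big(|v_l^\eta|^2-\frac{|p_l^\eta|^2}{\eta^2}\Big)\dd z\dd t=m\int_0^TV^\eta\dot a^\eta\dd t+O(1/\eta)\to m\int_0^TV^2\dd t .
\]
So the two terms of $\int_0^T\A^\eta\dd t$ have the same limit, which proves point~3.

\paragraph{Point 4.} If $\A(0)=0$, then $\A\equiv0$. Hence $v_l^\eta$ and $w_\pm^\eta$ converge to $V$ in $C^0([0,T];L^2)$. For $t>m/\eta$ we have $w_+^\eta(t,m)=w_+^\eta(t-(m-z)/\eta,z)$. Averaging over $z$ shows that $\dot b^\eta=w_+^\eta(\cdot,m)-P_b^\eta/\eta$ converges to $V$ in $L^2_{\rm loc}$.

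Therefore $P_b^\eta\dot b^\eta\to P_bV$ weakly*, and~\eqref{eq:lsc} is an equality for $\psi=\xi^2/2$. Apply~\eqref{eq:lsc} to $K\xi^2/2\pm\xi^3/3$, which are convex on $[-3R,3R]$ for large $K$. It follows that $c^\eta_{\xi^3/3}\to c_{\xi^3/3}$ weakly*. By~\eqref{eq:fluxes}, this means that
\[
(P_b^\eta)^{1+2/(2\lambda+3)}\to P_b^{\,1+2/(2\lambda+3)}\qquad\mbox{weakly*}.
\]
Together with the weak* convergence of $P_b^\eta$, strict convexity yields strong convergence. The left interface is treated in the same way.

\paragraph{Uniqueness.} Mark the Lipschitz solution with a tilde. In the right gas, view $u$ as a function of $y=x-b(t)$ and $\tilde u$ as a function of $y=x-\tilde b(t)$. In these variables $\tilde u$ solves the same system as $u$, with the additional source $(\tilde V-V)\partial_y\tilde u$. The relative energy
\[
\mathcal E=\frac12\rho\,(v-\tilde v)^2+\frac{p_g(\rho)-p_g(\tilde\rho)-p_g'(\tilde\rho)(\rho-\tilde\rho)}{\gamma-1}
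\]
is at least $\kappa|u-\tilde u|^2$. The relative entropy computation~\cite[Chapter~5]{Daf} gives
\[
\partial_t\mathcal E+\partial_y\Big((v-V)\,\mathcal E+\big(p_g(\rho)-p_g(\tilde\rho)\big)(v-\tilde v)\Big)\le K\big(\mathcal E+|V-\tilde V|^2\big),
\]
and the flux on the left is bounded by $K\mathcal E$. Its strong trace at $y=0$ is $(P_b-\tilde P_b)(V-\tilde V)$, also where the trace of $\rho$ vanishes. This term and its analogue at the left interface cancel against
\[
\frac{\mathrm d}{\mathrm dt}\,\frac m2|V-\tilde V|^2=\big((P_a-\tilde P_a)-(P_b-\tilde P_b)\big)(V-\tilde V).
\]
Integrate over the two regions $|y|<L-Kt$, with $L$ arbitrary. Gronwall's lemma then gives $V=\tilde V$ and $u=\tilde u$ on $[0,T]$.
\end{proofof}

\end{document}
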